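\documentclass[11pt]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\K{\mathcal{K}}

\begin{document}

\title{The Empirical Implications of Backward Induction\\ with Few Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bossert and Sprumont showed that every choice function arises by backward induction in some game of perfect information, if the number of players is unrestricted. This paper asks how many players are needed. With $n$ alternatives the answer is $\Theta(\log n)$. A preference profile can generate all choice functions exactly when every ranking of every three alternatives is held by some player. Almost every single choice function needs as many players as the smallest such profile, up to an additive $O(\log\log n)$. Backward induction is therefore refutable for any fixed number of players, and we give complete tests for two opposed players and for efficient choices. We also lower Tarui's bound on the size of the smallest such profile, known as a completely $3$-scrambling family, from $(2+o(1))\log_2 n$ to $(1.893+o(1))\log_2 n$.
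\end{abstract}

\section{Introduction}

This paper is about what the decisions of a group can tell an outsider who knows the size of the group, but not its internal procedure. We find that the hypothesis of sequential rationality has content as long as the group is smaller than a multiple of the logarithm of the number of alternatives, and that it has none beyond that point.

A story helps to fix ideas. Dana studies the board of a firm. For each meeting she sees which projects were feasible and which one was adopted. She believes that the directors follow a fixed procedure, in which they take turns narrowing down the options, and that each of them anticipates what the others will do. She sees neither the procedure nor the directors' preferences.

The record contains some oddities. When only projects $x$ and $z$ were feasible, the board adopted $z$. When a third project $y$ was also feasible, it adopted $x$. No single rational agent would behave in this way. Can Dana use such observations to reject her theory?

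A theorem of Bossert and Sprumont \cite{BS13} suggests that she cannot: every choice function is the backward-induction outcome of some game. Their theorem, however, lets the analyst invent as many players as she pleases, and so do its later extensions \cite{Reh14,Xio14,LT17}. Dana knows how many directors there are. This leaves open whether some fixed number of players already explains everything and, if not, how the required number grows.

We answer both questions. No fixed number suffices. With $n$ alternatives, the number of players needed in the worst case lies between
\[
2\ln n-O(\log\log n)
\qquad\text{and}\qquad
3\log_3 n+O(\log\log n),
\]
and almost every choice function is essentially a worst case. With a thousand alternatives, for example, $24$ players can explain any record, while $12$ cannot.

Our approach resembles an idea in the work of Cummings, Echenique and Wierman \cite{CEW14} on privacy-aware consumers. They single out the choice reversals caused by adding one alternative $y$ to a menu, and show that each such reversal discloses a comparison, involving $y$, among the hidden parameters of their model. A similar fact holds for games. Dana's oddity turns out to disclose that some director ranks $z$ above $x$ above $y$. Our first main result is a converse: \emph{a profile that passes all of these three-alternative tests can generate every choice function, on menus of every size.} The proof adds one alternative at a time and builds whatever reversals the data call for.

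The results have three consequences.

First, they restore empirical content to backward induction. For each number of players, choices from menus of two and three alternatives can refute the theory. For two players with opposed interests, a single axiom on reversals characterizes it.

Second, they strengthen the negative message of \cite{BS13}. One profile of logarithmic size, fixed before any data are seen, explains all possible data. Only the procedure has to be adjusted. One player's preferences may even be dictated in advance.

Third, they tie the problem to a question in extremal combinatorics that goes back to Spencer \cite{Spe71}. The profiles that explain everything are exactly the completely $3$-scrambling families of permutations. The best upper bound that we know for the least size of such a family is Tarui's $(2+o(1))\log_2 n$ \cite{Tar08}, and we improve its leading constant. We do not determine the optimal constant, but we prove that it is the same for the two problems.

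\section{Modeling sequential choice}
\label{s.model}

We use the framework of \cite{BS13}, and keep track of the number of players.

\subsection{The setting}

A group decides by playing a finite game of perfect information. Each terminal node is labeled with an alternative, and an alternative may label many nodes. When only the alternatives in a set $A$ are feasible, the moves that cannot lead to $A$ are removed, and the remaining game is solved by backward induction. The observer sees $A$ and the outcome. The game and the preferences stay the same as $A$ varies.

\subsection{Preliminaries}

Let $X$ be a set of $n\geq 3$ alternatives. A \emph{menu} is a nonempty subset of $X$. A \emph{choice function} $c$ assigns to every menu $A$ an element $c(A)\in A$. Following \cite{CEW14}, for distinct $x,y,z$ we write $x\mathbin{R^y}z$ if there is a menu $A$ with $c(A)=z$ and $c(A\cup\{y\})=x$. We call this a \emph{reversal} caused by $y$.

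A \emph{profile} $P=(\succ_1,\ldots,\succ_k)$ is a list of strict linear orders on $X$, one for each of $k$ players. We write $\succeq_i$ for the weak version of $\succ_i$. The symbol $\bot$ stands for ``no feasible outcome,'' and every player ranks it below all of $X$.

Two classical facts will be used. By Sperner's theorem, a family of subsets of a $k$-element set, none of which contains another, has at most $\binom{k}{\lfloor k/2\rfloor}$ members. By Tur\'an's theorem, a graph with $n$ vertices and at most $M$ edges has an independent set of size at least $n/(1+2M/n)$.

\subsection{The model}

Fix a profile. A \emph{game} $G$ is a finite rooted tree with an alternative at each leaf and a player at each other node. Its \emph{outcome} $G(A)\in A\cup\{\bot\}$ on a menu $A$ is defined recursively.
\begin{enumerate}[(i)]
\item If $G$ is a single leaf labeled $x$, then $G(A)=x$ when $x\in A$, and $G(A)=\bot$ otherwise. We denote this game by $x$.
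\item If player $i$ moves at the root and chooses among subgames $G_1,\ldots,G_m$, then $G(A)$ is the $\succ_i$-best of $G_1(A),\ldots,G_m(A)$.
\end{enumerate}
Thus $G(A)=\bot$ exactly when no leaf of $G$ has a label in $A$. Otherwise $G(A)$ is the backward-induction outcome of the pruned game.

\begin{definition}
A profile $P$ \textbf{rationalizes} a choice function $c$ if there is a game $G$, played by the players of $P$, with $G(A)=c(A)$ for every menu $A$. We write $k(c)$ for the least number of players in a profile that rationalizes $c$.
\end{definition}

A player may move at many nodes, so $k(c)$ counts distinct preferences. Singleton menus force every alternative to appear in a game that rationalizes $c$.

We write $G\vee_i H$ for the game in which player $i$ chooses between $G$ and $H$, and call it the \emph{join} of $G$ and $H$ by $i$. A choice among several subgames has the same outcomes as a sequence of joins by the same player. The following lemma lets us combine games that are each correct on one menu.

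\begin{lemma}\label{lem:merge}
Let $\K$ be a nonempty set of games that is closed under joins. Let $\D$ be a family of menus, with a target $g(D)\in D$ for each $D\in\D$. Suppose that
\begin{enumerate}[(i)]
\item for each $D\in\D$, some $G\in\K$ has $G(D)=g(D)$, and
\item for all $G,G'\in\K$ and $D,D'\in\D$, some player $i$ has both $g(D)\succeq_i G(D)$ and $g(D')\succeq_i G'(D')$.
\end{enumerate}
Then some $G\in\K$ has $G(D)=g(D)$ for all $D\in\D$.
\end{lemma}

\begin{proof}
We use induction on $|\D|$. The claim is immediate when $|\D|\leq 1$. Otherwise take distinct $D,D'\in\D$. By induction, there is $G\in\K$ that meets all targets except possibly at $D$, and $G'\in\K$ that meets all targets except possibly at $D'$. Let $i$ be as in (ii). On $D$, player $i$ chooses between $G(D)$ and $G'(D)=g(D)$, and so the outcome of $G\vee_i G'$ is $g(D)$. The menu $D'$ is symmetric. On every other menu of $\D$, both games give the target.
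\end{proof}

\section{The rationalizability of choice by given players}
\label{s.given}

In this section the profile is fixed and only the game is unknown. We begin with a restriction that holds for every profile. We then give complete tests in two cases, and end by identifying the profiles that impose no restriction at all.

\subsection{Arbitrary preferences}

The smallest reversal involves three alternatives. Although the game may be very large, this reversal can always be traced to a single player.

\begin{proposition}\label{prop:reversal}
Let $x,y,z$ be distinct. If a game $G$ has $G(\{x,z\})=z$ and $G(\{x,y,z\})=x$, then $z\succ_i x\succ_i y$ for some player $i$.
\end{proposition}

\begin{proof}
Put $A=\{x,z\}$ and $B=\{x,y,z\}$. Let $H$ be a minimal subgame of $G$ with $H(A)=z$ and $H(B)=x$. It is not a leaf, so some player $i$ moves at its root. Among her options are a subgame $H_1$ with $H_1(B)=x$ and a subgame $H_2$ with $H_2(A)=z$.

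The subgame $H_1$ has a leaf labeled $x$, so $H_1(A)\neq\bot$. By minimality $H_1(A)\neq z$. Hence $H_1(A)=x$, and $H(A)=z$ gives $z\succ_i x$.

Similarly, $H_2(B)$ is neither $\bot$ nor $x$. As $H(B)=x$, we have $x\succ_i H_2(B)$. This rules out $H_2(B)=z$. Hence $H_2(B)=y$ and $x\succ_i y$.
\end{proof}

Proposition~\ref{prop:reversal} already shows that no fixed number of players explains everything. Suppose that one alternative $x$ is a pure compromise: it is never chosen from a menu of size two, and it is chosen from every menu of size three that contains it. For $z\neq x$, let $S_z=\{i: z\succ_i x\}$. The proposition says that $S_z\not\subseteq S_y$ whenever $y\neq z$. By Sperner's theorem, such data refute every model with $k$ players when
\begin{equation}\label{eq:sperner}
n-1>\binom{k}{\lfloor k/2\rfloor}.
\end{equation}

\subsection{Opposed preferences}

The simplest group with a conflict of interest has two players with opposite rankings. Fix a linear order $>$ on $X$. Player $1$ prefers larger alternatives and player $2$ prefers smaller ones. Here the restriction in Proposition~\ref{prop:reversal} extends to all menus, and it is the only restriction.

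\begin{proposition}\label{prop:opposed}
This profile rationalizes $c$ if and only if, for every menu $A$ and every $y\notin A$, the alternative $c(A\cup\{y\})$ lies weakly between $c(A)$ and $y$ in the order $>$.
\end{proposition}

\begin{proof}
For necessity, fix $A$ and $y$. We show by induction on $G$ that $G(A\cup\{y\})$ lies weakly between $G(A)$ and $y$ whenever $G(A)\neq\bot$. This is clear for a leaf. By symmetry it is enough to consider $G=G_1\vee_1 G_2$. Put $a_j=G_j(A)$ and $a_j'=G_j(A\cup\{y\})$.

If neither $a_j$ is $\bot$, then $\min(a_j,y)\leq a_j'\leq\max(a_j,y)$ for $j=1,2$. Taking the maximum over $j$ gives the claim. If $a_2=\bot$, say, then $a_2'\in\{\bot,y\}$. So $G(A\cup\{y\})$ is $a_1'$ or $y$, and both lie weakly between $a_1=G(A)$ and $y$.

For sufficiency, we first show that if $c(A)>c(B)$, then
\begin{equation}\label{eq:witness}
\text{some } a\in A\setminus B \text{ has } a\geq c(A),
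\quad\text{or}\quad
\text{some } b\in B\setminus A \text{ has } b\leq c(B).
\end{equation}
Suppose not. Then $C=A\cap B$ contains $c(A)$, so it is a menu. Add the elements of $A\setminus B$ to $C$ one at a time. All of them are below $c(A)$. If $c(C)$ were also below $c(A)$, the choice would stay below $c(A)$ throughout, which is absurd. So $c(C)\geq c(A)>c(B)$. Now add the elements of $B\setminus A$ to $C$ instead. All of them are above $c(B)$, so the choice stays above $c(B)$ throughout. This is again absurd.

Let $\mathrm{Max}$ and $\mathrm{Min}$ be the games in which player $1$ and player $2$, respectively, picks directly from $X$. For menus $A$ and $B$, define
\[
G_{A,B}=
\begin{cases}
\mathrm{Min}\vee_1 c(A) & \text{if } c(A)\leq c(B),\\
\mathrm{Min}\vee_1 a & \text{otherwise, if there is } a \text{ as in \eqref{eq:witness}},\\
\mathrm{Max}\vee_2 b & \text{otherwise, with } b \text{ as in \eqref{eq:witness}}.
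\end{cases}
\]
These games never give $\bot$. In each case $G_{A,B}(A)\geq c(A)$ and $G_{A,B}(B)\leq c(B)$.

Let player $1$ name a menu $A$, let player $2$ then name a menu $B$, and let them play $G_{A,B}$. Suppose that the feasible set is $M$. Player $1$ secures at least $c(M)$ by naming $M$. Whatever she names, player $2$ holds the outcome to at most $c(M)$ by naming $M$. So the outcome is $c(M)$.
\end{proof}

In particular, each reversal moves the choice strictly toward $y$, so $R^y$ is acyclic. This is the same restriction that \cite{CEW14} derives for additive privacy preferences. The proposition also shows that two players suffice when $n=3$: place $c(X)$ in the middle of the order.

\subsection{Efficient choices}

For a general profile there is a complete test whenever the observed choices are Pareto efficient. It also applies when only some menus are observed.

\begin{proposition}\label{prop:helly}
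Fix a profile with $k$ players and a family $\A$ of menus. Suppose that, for each $A\in\A$, no element of $A$ is strictly preferred to $c(A)$ by all players. Then some game agrees with $c$ on $\A$ if and only if, for every subfamily of at most $k$ menus, some game agrees with $c$ on that subfamily.
\end{proposition}

\begin{proof}
Necessity is clear. For sufficiency, suppose that $\{A_1,\ldots,A_m\}\subseteq\A$ is a minimal subfamily on which no game agrees with $c$. Then $m>k$. For each $j$, let $G_j$ agree with $c$ on all of these menus except $A_j$. By efficiency, some player strictly prefers $c(A_j)$ to $G_j(A_j)$. Since $m>k$, the same player $i$ does so for two indices $j\neq l$. Then $G_j\vee_i G_l$ agrees with $c$ on the whole subfamily, a contradiction.
\end{proof}

For fixed $k$, this test takes time polynomial in $n$ and $|\A|$. On $k$ given menus, the outcome vectors of all games lie in a set of size $(n+1)^k$. They are found by closing the $n$ vectors of the leaves under the $k$ joins.

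\subsection{Scrambling preferences}

We now ask which profiles explain everything. Proposition~\ref{prop:reversal} suggests the following condition.

\begin{definition}
A profile is \textbf{scrambling} if, for all distinct $z,x,y\in X$, some player $i$ has $z\succ_i x\succ_i y$.
\end{definition}

The condition mentions only triples, while a choice function specifies an outcome for exponentially many menus. It is nonetheless sufficient.

\begin{theorem}\label{thm:universal}
A profile rationalizes every choice function on $X$ if and only if it is scrambling.
\end{theorem}

\begin{proof}
For any distinct $z,x,y$, some choice function has $c(\{x,z\})=z$ and $c(\{x,y,z\})=x$. So necessity follows from Proposition~\ref{prop:reversal}.

Now let the profile be scrambling. Since $n\geq 3$, every ranking of at most three alternatives is held by some player. We prove the following by induction on $|Y|$, for nonempty $Y\subseteq X$: for every choice function $c$, some game with labels in $Y$ agrees with $c$ on all menus contained in $Y$. A single leaf handles $|Y|=1$.

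Let $Y=Z\cup\{y\}$, where $Z$ is nonempty and $y\notin Z$. In the rest of the proof, $C$ and $D$ denote menus contained in $Z$. Let $\K$ be the set of games $G$ with labels in $Y$ such that $G(\{y\})=y$ and $G(C)=c(C)$ for all $C$. This set is closed under joins. For $G\in\K$, write
\[
G[C]=G(C\cup\{y\}).
\]
We must find $G\in\K$ with $G[C]=c(C\cup\{y\})$ for all $C$. In other words, we must create the reversals caused by $y$ without disturbing the menus that omit $y$.

By induction, some game $T$ with labels in $Z$ agrees with $c$ on all $C$. Put
\[
U=(\cdots((T\vee_1 y)\vee_2 y)\cdots)\vee_k y .
\]
Then $U\in\K$. Moreover $U[C]=y$ for all $C$, because some player prefers $y$ to $c(C)$, and $y$ is the outcome from her node upward.

\medskip\noindent
\emph{Step 1. For every $C$ and $x\in C$, some $G\in\K$ has $G[C]=x$ and $G[D]\in\{y,c(D)\}$ for all $D\neq C$.}

By induction, there is a game $S$ with labels in $Z$ such that $S(C)=x$ and $S(D)=c(D)$ for all $D\neq C$. Choose a player $i$ with $c(C)\succeq_i x\succ_i y$, and let $G=U\vee_i S$. We have $G(C)=c(C)$ because $c(C)\succeq_i x$, and it follows that $G\in\K$. The outcome of $S$ does not depend on whether $y$ is feasible. So $G[C]$ is the $\succ_i$-best of $y$ and $x$, which is $x$. For $D\neq C$, the outcome $G[D]$ is $y$ or $c(D)$.

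\medskip\noindent
\emph{Step 2. For all $C\neq D$ and $x\in C$, some $G\in\K$ has $G[C]=x$ and $G[D]=y$.}

Call a pair $(a,b)$ \emph{attainable} if it equals $(G[C],G[D])$ for some $G\in\K$. The game $U$ attains $(y,y)$. Joining with $U$, by a player who ranks $a\succ y\succ b$, shows that
\begin{equation}\label{eq:clean}
\text{if } (a,b) \text{ is attainable and } a,b,y \text{ are distinct, then } (a,y) \text{ is attainable.}
\end{equation}
By Step 1, either $(x,y)$ or $(x,c(D))$ is attainable. In view of \eqref{eq:clean}, the only case left is that $c(D)=x$ and $(x,x)$ is attainable.

Suppose first that $C$ has an element $z\neq x$. Step 1, applied to $C$ and $z$, attains $(z,y)$ or $(z,x)$. By \eqref{eq:clean}, the pair $(z,y)$ is attainable in either case. Its join with $(x,x)$, by a player who ranks $y\succ x\succ z$, is $(x,y)$.

Suppose next that $C=\{x\}$. Since $x\in D$ and $D\neq C$, the menu $D$ has an element $z\neq x$. Step 1, applied to $D$ and $z$, attains $(x,z)$ or $(y,z)$. The join of $(y,z)$ with $(x,x)$, by a player who ranks $z\succ x\succ y$, is $(x,z)$. So $(x,z)$ is attainable in either case, and \eqref{eq:clean} gives $(x,y)$.

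\medskip\noindent
\emph{Step 3. For every $C$ and $x\in C$, some $G\in\K$ has $G[C]=x$ and $G[D]=y$ for all $D\neq C$.}

The set $\{G\in\K: G[C]=x\}$ is closed under joins, and it is nonempty by Step 1. Apply Lemma~\ref{lem:merge} to this set and to the menus $D\cup\{y\}$ with $D\neq C$, all with target $y$. Condition (i) is Step 2. Condition (ii) holds because, given any two alternatives, some player ranks $y$ weakly above both.

\medskip\noindent
\emph{Step 4. Some $G\in\K$ has $G[C]=c(C\cup\{y\})$ for all $C$.}

Consider the games $G\in\K$ such that $G[C]\in\{y,\,c(C\cup\{y\})\}$ for every $C$. This set contains $U$ and is closed under joins. Apply Lemma~\ref{lem:merge} to it and to all the menus $C\cup\{y\}$, with targets $c(C\cup\{y\})$. Condition (i) is met by $U$ when the target is $y$, and by the game of Step 3 otherwise. For condition (ii), note that the only possible wrong outcome is $y$. Given any two targets, some player ranks $y$ weakly below both.

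\medskip
This completes the induction. Taking $Y=X$ proves the theorem.
\end{proof}

A scrambling profile stays scrambling when the alternatives are relabeled, and when players are added. So its first player can be given any preferences we like, and so can any additional players. As in \cite{CEW14}, every conjecture about these preferences is compatible with all possible data.

\section{The number of players}
\label{s.number}

So far the preferences have been known. An observer who does not know them may tailor the profile to the data, and this might save many players. We show that for typical data it saves almost none.

\subsection{Small scrambling profiles}

Let $s(n)$ be the least number of players in a scrambling profile on $n$ alternatives. Restricting a profile to a subset shows that $s$ is nondecreasing. The lower bound in the next proposition is due to F\"uredi \cite{Fur96}, and we include the entropy argument for completeness. The upper bound improves on \cite{Tar08}.

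\begin{proposition}\label{prop:scrambling}
We have
\[
2\ln(n-1)\;\leq\; s(n)\;\leq\; 3\log_3 n+O(\log\log n).
\]
More precisely, $s(n)\leq 3d$ whenever there are $n$ words in $\{1,2,3\}^d$ with the same sum of letters.
\end{proposition}

\begin{proof}
For the upper bound, identify the alternatives with $n$ such words, and fix an arbitrary linear order on them. Each coordinate $j$ gets three players. Each of them ranks words by their $j$th letter, and breaks ties by the fixed order or by its reverse, as follows.
\begin{center}
\begin{tabular}{ccc}
player & ranking of letters & ties\\
\hline
$(j,1)$ & $1\succ 2\succ 3$ & fixed order\\
$(j,2)$ & $1\succ 3\succ 2$ & reverse order\\
$(j,3)$ & $2\succ 1\succ 3$ & reverse order
\end{tabular}
\end{center}
Take distinct words $z,x,y$. Since $z$ and $y$ are distinct and have the same sum, there is a coordinate $j$ with $z_j<y_j$.

Suppose that $x_j$ is the third letter. Then $(z_j,x_j,y_j)$ is $(1,2,3)$, $(1,3,2)$ or $(2,1,3)$, and the corresponding player ranks $z\succ x\succ y$.

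Suppose instead that $x_j\in\{z_j,y_j\}$. The letter $z_j$ is ranked above $y_j$ by player $(j,1)$, and also by at least one of $(j,2)$ and $(j,3)$. These two players break the tie involving $x$ in opposite ways. So one of them ranks $z\succ x\succ y$.

The profile is therefore scrambling. There are $2d+1$ possible sums, so some sum is shared by at least $3^d/(2d+1)$ words. Hence we may take $d=\log_3 n+O(\log\log n)$.

For the lower bound, take a scrambling profile with $k$ players and fix $x$. The sets $S_z=\{i:z\succ_i x\}$, for $z\neq x$, are distinct. Let $r_i(x)$ be the number of alternatives that player $i$ ranks above $x$, and let $h(t)=-t\ln t-(1-t)\ln(1-t)$. Drawing $z\neq x$ uniformly and using the subadditivity of entropy, we get
\[
\ln(n-1)\leq\sum_{i=1}^k h\!\left(\frac{r_i(x)}{n-1}\right).
\]
As $x$ varies, $r_i(x)$ takes each of the values $0,\ldots,n-1$ once. Since $h$ is concave and vanishes at $0$ and $1$,
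\[
\sum_{r=0}^{n-1}h\!\left(\frac{r}{n-1}\right)\leq (n-1)\int_0^1 h(t)\,dt=\frac{n-1}{2}.
\]
Summing the first inequality over $x$ gives $n\ln(n-1)\leq k(n-1)/2$.
\end{proof}

For example, $1107$ words of length $8$ have sum $16$, so $24$ players suffice for a thousand alternatives. Since $\binom{12}{6}=924$, inequality \eqref{eq:sperner} shows that $12$ do not.

We also need to know that $s$ changes little when $n$ is multiplied by a small factor.

\begin{lemma}\label{lem:product}
For $a,b\geq 3$, we have $s(ab)\leq s(a)+s(b)+8$.
\end{lemma}

\begin{proof}
Let the alternatives be the pairs in $\{1,\ldots,a\}\times\{1,\ldots,b\}$. Use $s(a)$ players who rank them by a scrambling profile on the first coordinate, and $s(b)$ players who do the same with the second. Ties are broken arbitrarily. Add the eight lexicographic orders obtained by choosing a leading coordinate and a direction for each coordinate.

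Take distinct $z,x,y$. Then $z$ and $y$ differ in some coordinate, say the first. If $x_1\notin\{z_1,y_1\}$, one of the first $s(a)$ players ranks $z\succ x\succ y$. Otherwise, use a lexicographic order led by the first coordinate. Its first direction can be chosen to put $z$ above $y$. Its second direction can be chosen to break the tie so that $x$ falls between them.
\end{proof}

\subsection{The rationalizability of typical choice functions}

We can now answer the question from the introduction.

\begin{theorem}\label{thm:main}
Every choice function $c$ on $n$ alternatives has $k(c)\leq s(n)$. For a uniformly random choice function,
\[
k(c)\geq s(n)-O(\log\log n)
\]
with probability tending to one as $n\to\infty$. In particular,
\[
2\ln n-O(\log\log n)\;\leq\;\max_c k(c)\;\leq\;3\log_3 n+O(\log\log n).
\]
\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{thm:universal}. The last follows from the first two and Proposition~\ref{prop:scrambling}. For the second, we show that a profile that rationalizes a random $c$ must be scrambling on a large subset of $X$.

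Given a profile $P$, call an ordered pair $(z,x)$ of distinct alternatives \emph{deficient} if there is $y\notin\{x,z\}$ such that no player ranks $z\succ x\succ y$. Suppose that $P$ has $M$ deficient pairs. Fix one such $y$ for each of them, and consider the event
\[
c(\{x,z\})=z\quad\text{and}\quad c(\{x,y,z\})=x .
\]
The choices from distinct menus are independent and uniform, so this event has probability $1/6$. If it occurs, then $P$ does not rationalize $c$, by Proposition~\ref{prop:reversal}.

Each of these events shares its two-element menu with at most one other, and its three-element menu with at most five others. We can therefore greedily select at least $M/7$ of them so that no two involve a common menu. The selected events are independent. Hence
\[
\Pr[P\text{ rationalizes }c]\leq (5/6)^{M/7}\leq e^{-M/42}.
\]

Put $s=s(n)$ and $M_0=84\,sn\ln n$. There are $(n!)^s\leq e^{sn\ln n}$ profiles with $s$ players. By a union bound, the probability that $c$ is rationalized by one of them with at least $M_0$ deficient pairs is at most $e^{-sn\ln n}$. This tends to zero.

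Suppose that this does not happen, and let $P$ be a profile with $k(c)\leq s$ players that rationalizes $c$. Repeating a player does not change the deficient pairs, so $P$ has fewer than $M_0$ of them. By Tur\'an's theorem, there is a set of
\[
m\geq\frac{n}{1+168\,s\ln n}
\]
alternatives that contains no deficient pair. For large $n$ we have $m\geq 3$. The restriction of $P$ to this set is scrambling, and so $k(c)\geq s(m)$.

Finally, let $q=\max(3,\lceil n/m\rceil)$. Proposition~\ref{prop:scrambling} gives $s=O(\log n)$, so $q=O(\log^2 n)$ and $s(q)=O(\log\log n)$. By Lemma~\ref{lem:product},
\[
s(n)\leq s(mq)\leq s(m)+s(q)+8\leq k(c)+O(\log\log n). \qedhere
\]
\end{proof}

Tarui \cite{Tar08} proved that $s(n)/\log_2 n$ converges to a constant, and left its value open. Theorem~\ref{thm:main} shows that $\max_c k(c)/\log_2 n$ converges to the same constant. By Proposition~\ref{prop:scrambling}, it lies between $2\ln 2\approx 1.386$ and $3/\log_2 3\approx 1.893$.

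\section{Related work}

The closest work is that of Bossert and Sprumont \cite{BS13}, whose theorem is the special case of Theorem~\ref{thm:universal} in which all $n!$ preferences are available. We know of no earlier result that determines how many players are needed, or which profiles suffice. Xu and Zhou \cite{XZ07} studied games in which each alternative labels exactly one leaf, and found that this restriction has testable implications. We restrict the players and leave the tree free. Our question is analogous to that of Kalai, Rubinstein and Spiegler \cite{KRS02}, who count the rationales needed to explain a choice function.

Rehbeck \cite{Reh14} and Xiong \cite{Xio14} extended the theorem of \cite{BS13} to choice correspondences, by allowing indifference. Theorem~\ref{thm:universal} gives their conclusion with $s(n)+1$ players: let one completely indifferent player choose among games that rationalize the selections of the correspondence. Li and Tang \cite{LT17} extended the theorem to random choice, which we do not treat.

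The relation $R^y$ comes from \cite{CEW14}, which also uses a reversal to extract a comparison involving the added alternative. That paper concerns a single consumer and does not consider games. The max--min construction in Proposition~\ref{prop:opposed}, and the merging arguments in Lemma~\ref{lem:merge} and Proposition~\ref{prop:helly}, follow the interpolation method of Baker and Pixley \cite{BP75}. Conditions on pairs of situations also appear in work on implementation by trees \cite{HS92,ST96}, where the preferences vary and the menu is fixed.

Scrambling families were introduced by Spencer \cite{Spe71}. They are also studied in software testing, under the name of sequence covering arrays \cite{CCHZ13}. The entropy bound is from \cite{Fur96}; see also \cite{Rad03}. The idea of labeling the alternatives by an antichain, and spending a few orders on each coordinate, is Tarui's \cite{Tar08}. His construction uses two orders per binary coordinate. Our gain comes from using three orders per ternary coordinate.

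\section{Concluding remarks}

We return to Dana. If the board is small compared with the logarithm of the number of projects, almost every complete record would contradict her theory. She can detect this from the menus of two and three projects alone. Each reversal on such menus commits some director to a ranking of three projects, and a few directors cannot hold all the required rankings.

If the board is only a constant factor larger, her position changes completely. There are preferences for the directors under which every record is explained by some procedure. She then needs information about the procedure or the preferences, since no amount of choice data will reject the theory.

Some questions remain. We have not found the leading constant in Theorem~\ref{thm:main}. Proposition~\ref{prop:helly} does not cover inefficient choices. Finally, the games built in Theorem~\ref{thm:universal} are very large, and it would be useful to know how the number of players trades off against the size of the tree.

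\end{document}
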